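# A short proof that a unimodular triangulation need not have a point-stationary circle packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khezeli proved that some bounded-degree, CP-parabolic, unimodular triangulation has no point-stationary circle packing. We give an elementary proof with a new example of maximum degree at most 9. Each stage of the example contains two copies of the previous stage, and Descartes' formula forces one copy to be packed at a much smaller scale than the other. One mass transport then gives a contradiction.

## 1. Introduction

### Definitions and statement

We follow [K]. An infinite *triangulation* is a locally finite, simple, one-ended plane graph whose faces are triangles. A *packing of* $G$ is a family of closed discs in $\mathbb R^2$ with disjoint interiors and tangency graph $G$. He and Schramm [HS] proved that every infinite triangulation has a packing, locally finite in its carrier, whose carrier is either the plane or the open unit disc. Only one of the two cases occurs, and in the first the triangulation is called *CP-parabolic*.

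A random rooted graph $(G,o)$ is *unimodular* if

$$\mathbb E\sum_v g(G,o,v)=\mathbb E\sum_v g(G,v,o)\tag{1}$$

for every measurable, isomorphism-invariant $g\ge 0$. We call $g(G,u,v)$ the mass sent from $u$ to $v$.

A random packing $P$ is regarded as a point process of centres marked by radii. It is *point-stationary* if it has a disc $o$ centred at the origin and (1) holds, with $P$ in place of $G$, for every measurable, translation-invariant $g\geq0$. It is a point-stationary packing *of* $(G,o)$ if, in addition, its rooted tangency graph has the law of $(G,o)$.

An *invariant packing of* $(G,o)$ is a translation-invariant random packing of finite intensity whose Palm version has rooted tangency graph distributed as $(G,o)$. Palm versions are point-stationary [LT], so an invariant packing yields a point-stationary one.

> **Theorem.** There is a unimodular, CP-parabolic triangulation with all degrees at most $9$ that has no point-stationary circle packing, and hence no invariant circle packing.

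### Previous work

Apart from the explicit degree bound, this is Khezeli's result [K, Theorems 1.1 and 1.2], which answers a question of Benjamini and Timár [BT]. Khezeli excludes invariant packings by a short symmetry argument. For the stronger, point-stationary statement he gives two arguments. Both use the uniqueness theorem for infinite packings.

- The first uses an eternal Galton–Watson tree, Birkhoff's theorem, ergodic decomposition, and the impossibility of selecting a generation of the tree. It is written for unbounded degrees, and the bounded-degree modification is outlined in a remark.
- The second, also for an example of unbounded degree, combines a criterion on quantiles of radii with Hennion's central limit theorem for products of random matrices, including positivity of the limiting variance.

These are the simplest proofs I know of, although I have not been able to search the later literature.

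### What is new

The example is new, as is the deterministic comparison of radii in Lemma 3. That comparison replaces the ergodic theory, the limit theorem and the uniqueness theorem. Bounded degree is built in from the start.

The principle that widely spread radii in finite pieces obstruct point-stationarity comes from [K, Section 5]. We prove the case we need directly and use no result of [K]. The choice of root imitates the standard construction of the canopy tree. The spiral below has the tangency pattern of Coxeter's loxodromic sequence of circles.

Besides the background above, we use two classical facts.

**Descartes' formula** (see [C]). Suppose three mutually tangent discs have curvatures (inverse radii) $a,b,c$. The disc inscribed in the bounded gap between them has curvature

$$F(a,b,c)=a+b+c+2\sqrt{ab+bc+ca}.$$

We need only that $F$ is increasing in each variable, homogeneous of degree one, and at least $a+b+c$.

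**Whitney's theorem** (see [D, Chapter 4]). Any two drawings on the sphere of a finite 3-connected planar graph differ by a homeomorphism of the sphere. This applies to finite simple triangulations with at least four vertices.

## 2. The example

To *stack* a vertex in a bounded triangular face is to place it in that face and join it to the three corners, which we call its *parents*.

Let $T_0$ be a triangle. For $n\ge1$, build the finite triangulation $T_n$ in two steps.

1. Start with an outer triangle $x_1x_2x_3$. For $i=4,\dots,2n+9$, stack $x_i$ in the face $x_{i-3}x_{i-2}x_{i-1}$. Call these $2n+6$ new vertices the *spiral* of $T_n$.
2. Glue a copy of $T_{n-1}$, along its outer triangle and in a fixed orientation-preserving way, into each of the two faces
$$A=x_4x_5x_7,\qquad B=x_{2n+7}\,x_{2n+8}\,x_{2n+9}.$$

For a vertex $v$ of the copy in $A$, its *twin* $v'$ is the corresponding vertex of the copy in $B$. The triangles $A$, $B$ and $x_1x_2x_3$ are pairwise vertex-disjoint. By induction, $T_n$ arises from its outer triangle by successive stackings, so it is simple.

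Let $\Delta_n$ be the outer triangle of $T_n$, let $I_n$ be the set of its inner vertices, and put $t_n=|I_n|$. Then $t_0=0$ and $t_n=2t_{n-1}+2n+6$, so

$$2^{-n}t_n=\sum_{j=1}^n(2j+6)2^{-j}\longrightarrow 10.\tag{2}$$

Take independent fair coins $\xi_1,\xi_2,\ldots\in\{A,B\}$, identify $T_{n-1}$ with its copy in the face $\xi_n$ of $T_n$, and set

$$G=\bigcup_n T_n.$$

Independently choose $N\geq1$ with $\mathbb P(N=j)=(2j+6)2^{-j}/10$. Let $o$ be a uniform vertex of the spiral of $T_N$. Thus $o\in I_n$ exactly when $N\le n$.

**Lemma 1.** *$(G,o)$ is a unimodular triangulation with degrees at most $9$.*

*Proof.* The triangles $\Delta_n$ are disjoint and nested, so we can draw $G$ with their interiors exhausting the plane. All faces are then triangles. The finite sets $I_n$ exhaust the vertices, and $G-I_n$ is connected, being the increasing union of the finite triangulations $T_m-I_n$, $m\ge n$. Hence $G$ has one end.

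Every vertex belongs to the spiral of exactly one copy of some $T_j$. It gets at most six neighbours in step 1. It is a corner of at most one of $A$ and $B$, and gets at most three more neighbours in step 2, since an outer vertex of $T_{j-1}$ has at most three inner neighbours. So its degree is at most $9$.

Fix $n$ and an inner vertex $u$ of the deterministic graph $T_n$, lying in the spiral of a copy of $T_j$. We have $o=u$ exactly when $N=j$, the coins $\xi_{j+1},\dots,\xi_n$ select that copy, and the uniform choice selects $u$. This has probability

$$\frac{(2j+6)2^{-j}}{10}\cdot 2^{-(n-j)}\cdot\frac1{2j+6}=\frac1{10\cdot2^n}.$$

The event is independent of $\xi_{n+1},\xi_{n+2},\dots$, which determine how $G$ extends $T_n$. Therefore

$$\mathbb E\Big[\mathbf 1_{\{o\in I_n\}}\sum_{v\in I_n}g(G,o,v)\Big]=\frac1{10\cdot2^n}\,\mathbb E\sum_{u,v\in I_n}g(G,u,v).$$

The right side is unchanged when the two vertex arguments of $g$ are exchanged. Monotone convergence as $n\to\infty$ gives (1). The same holds if $g$ also depends on the plane structure of $G$. ∎

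## 3. The radii in a packing of $G$

This section is deterministic. In any packing, joining the centres of tangent discs by segments gives a plane drawing of the tangency graph. Call the packing *tame* if every triangle (3-cycle) of this drawing encloses finitely many centres. A packing that is locally finite in the plane is tame, and so is a packing that lies in the open unit disc and is locally finite there.

**Lemma 2.** *In a tame packing of $G$, every triangle encloses the same vertices as in the drawing of Section 2.*

*Proof.* By Whitney's theorem applied to a large $T_m$, whether two vertices lie on the same side of a given triangle does not depend on the drawing. One side contains finitely many vertices and the other infinitely many. In both drawings, the inside is the finite side. ∎

So in a tame packing, the disc of a vertex $v$ with parents $a,b,c$ is inscribed in the bounded gap between their discs. Writing $k$ for curvature, we get

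$$k(v)=F\big(k(a),k(b),k(c)\big).\tag{3}$$

**Lemma 3.** *In a tame packing of $G$, all twins $v,v'$ of $T_n$ satisfy $k(v')\ge2^nk(v)$.*

*Proof.* Along the spiral of $T_n$, (3) gives

$$k(x_i)\ge k(x_{i-1})+k(x_{i-2})+k(x_{i-3})\qquad(i\ge4).\tag{4}$$

Hence $k(x_3)<k(x_4)<\cdots$, and $k(x_i)\ge2k(x_{i-2})$ for $i\geq5$. Every corner of $A$ therefore has curvature at most $k(x_7)$, while every corner of $B$ has curvature at least $k(x_{2n+7})\ge2^nk(x_7)$. This proves the claim for the corners.

Now induct in the order of stacking. If $v$ has parents $a,b,c$, then $v'$ has parents $a',b',c'$, and

$$k(v')=F\big(k(a'),k(b'),k(c')\big)\ge F\big(2^nk(a),2^nk(b),2^nk(c)\big)=2^nk(v).\qquad∎$$

## 4. Proof of the theorem

**$G$ is CP-parabolic.** In a tame packing, let $K_n$ be the sum of the three curvatures on $\Delta_n$. By (4), every spiral vertex of $T_n$ has curvature at least $K_n$. Three of these vertices form $\Delta_{n-1}$, so $K_{n-1}\ge3K_n$. Thus $K_n\to0$ and the radii are unbounded. This excludes the unit-disc case of the He–Schramm dichotomy.

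**There is no point-stationary packing.** Suppose that $P$ is one. Its centres form a point process, which is locally finite, so $P$ is tame. Since the laws agree, we may couple $P$ with the construction of Section 2 so that its rooted tangency graph is $(G,o)$. The transport below depends on $P$ alone.

Call a disc *moderate* if its radius lies in $[1/M,M]$, where $M$ is fixed so large that

$$\mathbb P(o\text{ is moderate})\ge\tfrac34.$$

Take $n\geq 1$ with $2^n>M^2$. By Lemma 3, two twins of $T_n$ cannot both be moderate. Since $I_n$ contains $t_{n-1}$ disjoint pairs of twins,

$$\text{the proportion of moderate discs in }I_n\text{ is at most }1-t_{n-1}/t_n.\tag{5}$$

Whenever a triangle in the drawing of $P$ strictly encloses exactly $t_n$ centres, call the corresponding set of discs a *block*. By Lemma 2, $I_n$ is a block. Two triangles cannot cross, because the vertices of one that are not on the other are pairwise adjacent and so lie on the same side of it. Their interiors are thus nested or disjoint. As all blocks have the same size, distinct blocks are disjoint.

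Let each moderate disc that belongs to a block spread one unit of mass evenly over that block. Other discs send nothing. This rule is measurable and translation-invariant.

A disc receives the proportion of moderate discs in its block, or $0$ if it is in no block. In particular, it receives at most $1$. When $N\le n$, the root belongs to the block $I_n$. Hence (1) and (5) give

$$\frac34-\mathbb P(N>n)\;\le\;\mathbb E[\text{mass sent by }o]\;=\;\mathbb E[\text{mass received by }o]\;\le\;1-\frac{t_{n-1}}{t_n}+\mathbb P(N>n).$$

By (2), $t_{n-1}/t_n\to\frac12$. Letting $n\to\infty$ yields $\frac34\le\frac12$, a contradiction. Together with Lemma 1, this proves the theorem. ∎

**Remark.** The theorem remains true if the centres of a point-stationary packing are allowed to accumulate. If a packing of $G$ is not tame, the proof of Lemma 2 shows that some triangle encloses all but finitely many discs. The total area is then finite, so there is a finite, nonempty set of largest discs. On this event, let every disc divide one unit of mass equally among the largest discs. The root sends at most $1$ and receives either $0$ or $\infty$, so (1) forces both expectations to vanish. The event therefore has probability zero. Thus $P$ is almost surely tame, and the proof above applies.
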